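\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{mainthm}{Theorem}
\renewcommand{\themainthm}{\Alph{mainthm}}
\newtheorem{maincor}[mainthm]{Corollary}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak g}
\newcommand{\h}{\mathfrak h}
\newcommand{\fk}{\mathfrak k}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fa}{\mathfrak a}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\I}{\mathbf I}
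\newcommand{\U}{\mathbf U}
\newcommand{\Ui}{\mathbf U^\imath}
\newcommand{\bH}{\mathbf H}
\newcommand{\bT}{\mathbf T}
\newcommand{\bN}{\mathbf N}
\newcommand{\bJ}{\mathbf J}
\newcommand{\cC}{\mathcal C}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cK}{\mathcal K}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\sF}{\mathsf F}
\newcommand{\va}{\varsigma}
\newcommand{\bu}{\bullet}
\newcommand{\ii}{\mathrm i}
\newcommand{\ve}{\varepsilon}
\newcommand{\hh}{[[\hbar]]}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}

\title{The isomorphism problem for quantum supersymmetric pairs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that the iquantum supergroup attached to an involution of a basic Lie superalgebra is isomorphic over $\C\hh$ to the enveloping superalgebra of the fixed point subalgebra. This holds for every Satake diagram of the involution, with odd black nodes allowed. It follows that two such quantum supersymmetric pairs are twist equivalent exactly when the classical pairs are isometrically isomorphic. For every complex $q$ which is not a root of unity, we also identify the finite-dimensional modules of the fixed point subalgebra, with rational weights, with a full subcategory of modules over the iquantum supergroup.
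\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Background}
For a semisimple Lie algebra $\g$, Drinfeld \cite{Dr} identified the formal quantum group with a twist of $U(\g)\hh$, equipped with the associator of the Knizhnik--Zamolodchikov (KZ) equations. Kazhdan and Lusztig \cite{KL} proved the corresponding equivalence of categories for numerical $q$. Geer \cite{Ge} extended Drinfeld's theorem to basic Lie superalgebras.

Let $\theta$ be an involution of $\g$ with fixed point subalgebra $\fk$. Letzter \cite{Le} and Kolb \cite{Ko} quantized $U(\fk)$ as a coideal subalgebra $\Ui$ of the quantum group $\U$. Super versions appear in \cite{KY,Sh,AMS}. Shen and Wang \cite{SW} developed them for all basic types, starting from Satake diagrams whose black nodes are even.

One involution of a Lie superalgebra usually has many Satake diagrams, and each gives an iquantum supergroup with its own generators and relations. The pair $(\gl(m|2n),\osp(m|2n))$, for example, has a whole family of quantizations. The question of when such quantizations are isomorphic is recorded in \cite[\S1.1]{SZ}, following \cite[Remark 7.8]{SW}. Shen and Zhang \cite{SZ} constructed relative braid group symmetries in type sAIII, and deduced that diagrams in one orbit of the relative Coxeter groupoid give isomorphic algebras. Their stated motivation is to compare the module categories attached to different diagrams.

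In the purely even case, De Commer, Neshveyev, Tuset and Yamashita conjectured that $\Ui$-modules are described by the cyclotomic KZ equations \cite{DNTY1}, and proved this for formal $\hbar$ \cite{DNTY2}. Their proof rests on the Whitehead lemmas and on complete reducibility. Both fail for Lie superalgebras.

\subsection{Goal and Scope}
We settle the isomorphism question over $\C\hh$, and compare the module categories for numerical $q$, by relating every diagram directly to the classical pair $(\g,\fk)$. The argument is uniform in the basic types. It allows odd black nodes, and it uses no presentation of $\Ui$.

There are three limits on the results. We treat involutions only. Some diagrams of \cite{SW} come from automorphisms of order four, and Theorem~\ref{A} can fail for these (Remark~\ref{rem:four}). For numerical $q$ we compare module categories, not the algebras themselves. Finally, we do not classify the finite-dimensional $\Ui$-modules which have no classical counterpart.

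\subsection{Main results}
Let $\theta$ be an involution in Satake form (Definition~\ref{def:satake}), and put $q=e^{\pi\ii\hbar}$. We write $(\U_\hbar,\Ui_\hbar)$ for the quantum supersymmetric pair over $\C\hh$.

\begin{mainthm}[Theorem~\ref{thm:formal}, Proposition~\ref{prop:balanced}]\label{A}
There are parameters for $\Ui_\hbar$, which we call standard, and an algebra isomorphism $\U_\hbar\to U(\g)\hh$, equal to the identity modulo $\hbar$, which carries $\Ui_\hbar$ onto $U(\fk)\hh$. If the black nodes are even, the constant parameters with classical limit $\fk$ are standard.
\end{mainthm}

\begin{maincor}[Corollary~\ref{cor:iso}]
Take two involutions in Satake form, with standard parameters.
\begin{enumerate}
\item The iquantum supergroups are isomorphic over $\C\hh$ if and only if $U(\fk)\cong U(\fk')$.
\item The quantum supersymmetric pairs are twist equivalent if and only if there is an isometric isomorphism $(\g,\fk)\cong(\g',\fk')$.
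\end{enumerate}
\end{maincor}

Let $\cC$ and $\cM$ be the categories of finite-dimensional $\g$-modules and $\fk$-modules with rational weights. They are not semisimple in general. The cyclotomic KZ associator of Enriquez \cite{En} makes $\cM$ a module category over $\cC$ with its KZ associator.

\begin{mainthm}[Proposition~\ref{prop:g}, Theorem~\ref{thm:num}]\label{C}
Let $\hbar\in\C\setminus\Q$, and let $\Ui$ have any admissible parameters. There is a tensor equivalence $\sF$ from $\cC$ to the finite-dimensional $\U$-modules with rational weights, and a module functor $\sF^\imath$ from $\cM$ to $\Ui$-modules, with the following properties.
\begin{enumerate}
\item $\sF^\imath(V)=V$ as a superspace, and $\Ui$ and $U(\fk)$ have the same image in $\End(V)$. In particular $\sF^\imath$ is fully faithful and preserves submodule lattices.
\item For standard parameters, $\sF^\imath(W|_\fk)\cong\sF(W)|_{\Ui}$ for all $W\in\cC$.
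\end{enumerate}
\end{mainthm}

Along the way we show that $\Ui$ is independent of the admissible parameters (Proposition~\ref{prop:par}), as expected in \cite[\S3.3]{SZ}.

We add an irregular singularity to the cyclotomic KZ equations. The connection matrix between $0$ and $\infty$ is then a twist which removes the associator. The triangularity of the Stokes matrix takes the place of the Whitehead lemmas, and Liouville's theorem takes the place of complete reducibility.

Building twists in this way, including twists relative to a Levi subalgebra, is an idea of Toledano Laredo \cite{TL}. The identification of Stokes matrices with $R$-matrices is due to Toledano Laredo and Xu \cite{TLX}, and to Li, Wang and Xu \cite{LWX} for $\gl(m|n)$. Xu \cite{Xu} introduced the irregular cyclotomic equations, proved a reflection equation for their Stokes matrices, and discussed the link with cyclotomic twists and quantum symmetric pairs. Propositions~\ref{prop:DJ} and \ref{prop:g}, which concern $\g$ alone, are preparation in the spirit of \cite{KL,Ge,TLX}. We prove them because we need this particular twist.

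\subsection{Organization}
Section~\ref{sec:pairs} defines the pairs and treats the parameters. Section~\ref{sec:twists} constructs the twists. Section~\ref{sec:formal} proves Theorem~\ref{A} and its corollary, and Section~\ref{sec:num} proves Theorem~\ref{C}.

\section{Quantum supersymmetric pairs}\label{sec:pairs}
In this section, we fix the classical data and define iquantum supergroups with arbitrary black nodes. Algebras, modules and tensor products are taken in superspaces, submodules are graded, and brackets are supercommutators.

\subsection{Involutions in Satake form}
Let $\g$ be a finite direct sum of reductive Lie algebras and copies of $\gl(m|n)$, $\osp(m|2n)$, $D(2,1;\alpha)$ with $\alpha\in\Q$, $F(4)$ and $G(3)$. Fix a Cartan subalgebra $\h$, its usual rational form $\h_\Q$, and a nondegenerate even invariant supersymmetric form which is rational on $\h_\Q$. We identify $\h^*$ with $\h$.

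Fix any simple system $\{\alpha_i\}_{i\in\I}$, with root lattice $Q$, positive cone $Q^+$, and generators satisfying $[e_i,f_j]=\delta_{ij}\alpha_i$. Root spaces are one-dimensional. No positive root vector commutes with all $f_i$, and no negative root vector commutes with all $e_i$.

\begin{definition}\label{def:satake}
An even isometric involution $\theta$ of $\g$ preserving $\h_\Q$ is \emph{in Satake form} if $\I=\I_\bu\sqcup\I_\circ$, where $\theta$ fixes $e_j,f_j$ for $j\in\I_\bu$ and $-\theta\alpha_i\in Q^+$ for $i\in\I_\circ$.
\end{definition}

All diagrams of \cite{SW} whose automorphism has order two are examples, including those of type sAIII. Let $Q_\bu$ be the lattice spanned by the black simple roots. The involution $-\theta$ preserves the positive cone of $Q/Q_\bu$. Hence there is an involution $\tau$ of $\I_\circ$ with
\begin{equation}\label{eq:tau}
-\theta\alpha_i=\alpha_{\tau i}+\gamma_i,\qquad \gamma_i=\gamma_{\tau i}\in Q_\bu\cap Q^+ .
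\end{equation}
In particular $\theta$ fixes $\alpha_i-\alpha_{\tau i}$.

Let $\g=\fk\oplus\fp$ be the eigenspace decomposition, and put $\fa=\h\cap\fp$. Let $\fl\supset\h$ be the Levi subalgebra of $\I_\bu$. Then $\fl=\fm\oplus\fa$, where $\fm=\fl\cap\fk$ and $\fa$ is central. Choose $\mu\in\fa\cap\h_\Q$ with $(\alpha_i,\mu)=1$ for $i\in\I_\circ$, and $\nu\in\h_\Q^\theta$ with $(\alpha_j,\nu)=1$ for $j\in\I_\bu$.

An element of weight $\beta$ has \emph{degree} $(\beta,\mu)$ and \emph{class} $\beta+(1-\theta)Q$. The map $\theta$ negates degrees and preserves classes. The lattice $(1-\theta)Q$ has a basis consisting of the $\alpha_k+\alpha_{\tau k}+\gamma_k$, one for each $\tau$-orbit. Comparing coefficients of white simple roots gives, for $i\in\I_\circ$,
\begin{equation}\label{eq:class}
\text{the only roots of class $-\alpha_i$ and degree in $[-1,1]$ are $-\alpha_i$ and $-\theta\alpha_i$.}
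\end{equation}

Let $\cO$ be the category of weight $\g$-modules with finite-dimensional weight spaces, whose weights lie in finitely many sets $\lambda-Q^+$ with $\lambda\in\h_\Q$. The same conditions define a category $\cO(\fl)$ of $\fl$-modules. Let $\cC\subset\cO$ consist of the finite-dimensional modules. It contains a faithful semisimple module. Tensor powers of this module separate the points of $U(\g)$. We write $W^\theta$ for the twist of $W\in\cC$ by $\theta$.

Fix a Cartan subalgebra $\mathfrak t\supset\h^\theta$ of $\fk_{\bar0}$. It is the fixed part of a $\theta$-stable Cartan subalgebra of $\g_{\bar 0}$, so its elements with rational eigenvalues on $\cC$ form a rational form of $\mathfrak t$. Let $\cM$ be the category of finite-dimensional $\fk$-modules on which $\mathfrak t$ is diagonalizable with rational weights. Its objects lie in $\cO(\fl)$ if we let $\fa$ act by zero.

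The quadratic Casimir elements of $\g,\fl,\fk,\fm$ have rational eigenvalues on these modules, by the usual computation on a highest weight space. (Odd elements of $\fk$ of weight zero, if there are any, supercommute and contribute a nilpotent term.)

\subsection{Quantum supergroups}
Put $q^r=e^{\pi\ii\hbar r}$ for $r\in\Q$. Fix a $\theta$-stable lattice $\Lambda\supset Q$ spanning $\h_\Q$. For $\hbar\in\C\setminus\Q$, the Hopf superalgebra $\U$ is generated by $E_i,F_i$ and a group $\{K_\lambda\}_{\lambda\in\Lambda}$. With $K_i=K_{\alpha_i}$, we have
\begin{gather*}
K_\lambda E_i=q^{(\lambda,\alpha_i)}E_iK_\lambda,\qquad K_\lambda F_i=q^{-(\lambda,\alpha_i)}F_iK_\lambda,\qquad [E_i,F_j]=\delta_{ij}\frac{K_i-K_i^{-1}}{q-q^{-1}},\\
\Delta E_i=E_i\otimes1+K_i\otimes E_i,\qquad \Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i,\qquad \Delta K_\lambda=K_\lambda\otimes K_\lambda .
\end{gather*}
The subalgebras $\U^\pm$ are the quotients of the free algebras by the radicals of the standard pairing. The formal version $\U_\hbar$ contains $\h$, and $K_\lambda=q^\lambda$. These conventions differ from \cite{SW,SZ} by rescaling generators, enlarging the torus, and not adjoining a parity operator.

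We use the following known facts, for formal $\hbar$ and for $\hbar\notin\Q$.
\begin{itemize}
\item[(Q1)] $\U$ has a triangular decomposition, and $\U^\pm$ has the graded dimension of $U(\mathfrak n^\pm)$. The algebra $\U_\hbar$ is a topologically free deformation of $U(\g)$.
\item[(Q2)] There is a universal $R$-matrix $q^{\Omega^\h}\sum_{\beta\in Q^+}\Theta_\beta$. Here $\Omega^\h$ is the Casimir tensor of $\h$, and $\Theta_\beta\in\U^-_{-\beta}\otimes\U^+_\beta$ is formed from dual bases.
\end{itemize}
For formal $\hbar$, see \cite{Ya}. For numerical $\hbar$, the dimension statement follows from the PBW theorem for Nichols algebras \cite{He,HY}. Indeed, the roots and their heights are computed by testing whether monomials $\pm q^r$ equal $1$, and the answers are the same for all $\hbar\notin\Q$. Thus the pairing has constant rank. So the relations at any $\hbar\notin\Q$ are specializations of the generic relations, and $\Theta_\beta$ has no pole there.

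\subsection{The iquantum supergroup}
Let $\U_\bu$ be generated by $E_j,F_j,K_j^{\pm1}$ for $j\in\I_\bu$. Let $\bH$ be the Hopf subalgebra generated by $\U_\bu$ and the $K_\lambda$ with $\lambda\in\Lambda^\theta$. Put $\bN=\sum_{k\in\I_\circ}\ad(\U_\bu^+)E_k$.

Multiplication identifies $\bN\otimes\U^+_\bu$ with the degree one part of $\U^+$, by Radford's biproduct decomposition \cite{Ra}. By (Q1), $\bN$ has the character of the degree one part of $\g$. So its weight space of weight $-\theta\alpha_i$ is spanned by one element $X_i$. In the formal case we choose $X_i$ to reduce to a nonzero multiple of $\theta(f_i)$. If $\I_\bu$ is even we may take $X_i=T_{w_\bu}(E_{\tau i})$, as in \cite{Ko,SW}.

The \emph{iquantum supergroup} $\Ui=\Ui_{\va,\kappa}$ is generated by $\bH$ and
\[
B_i=F_i+\va_iX_iK_i^{-1}+\kappa_iK_i^{-1}\qquad(i\in\I_\circ),
\]
where $\va_i\neq0$, and $\kappa_i=0$ for odd $i$. The formal version $\Ui_\hbar$ is the closed subalgebra generated by these elements and $\h^\theta$. For $x\in\U_\bu^+$ we have
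\[
\Delta(\ad(x)E_k)=\ad(x)E_k\otimes1+\textstyle\sum\pm x_{(1)}K_kS(x_{(3)})\otimes\ad(x_{(2)})E_k .
\]
Therefore
\begin{equation}\label{eq:cop}
\Delta B_i=B_i\otimes K_i^{-1}+Z_i,\qquad Z_i=1\otimes F_i+\va_iZ_i',\qquad Z'_i\in\U_\bu K_{\tau i}K_i^{-1}\otimes\bN K_i^{-1},
\end{equation}
where $Z_i'$ does not depend on the parameters. In particular $Z_i\in\bH\otimes\U$, and $\Ui$ is a right coideal subalgebra.

We call $(\va,\kappa)$ \emph{admissible} if $K_\lambda\in\Ui$ only for $\lambda\in\Lambda^\theta$. The restrictions on the parameters in \cite{Ko,SW} are imposed to ensure this.

\subsection{Independence of the parameters}
Here $\hbar\in\C\setminus\Q$. Let $\bT$ be the free product of $\bH$ with the free superalgebra on letters $b_i$, $i\in\I_\circ$. Define $\delta_\va\colon\bT\to\bT\otimes\U$ by $\delta_\va|_\bH=\Delta$ and $\delta_\va(b_i)=b_i\otimes K_i^{-1}+Z_i$. By \eqref{eq:cop}, this makes $\bT$ a comodule algebra with quotient $\Ui_{\va,\kappa}$.

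Call a nonzero quotient comodule algebra $\mathbf A$ of $\bT$ \emph{reduced} if it has no element $y\ne0$ with $\delta_\va(y)=y\otimes K_\lambda$ and $\lambda\notin\Lambda^\theta$. Thus $\Ui_{\va,\kappa}$ is reduced exactly when the parameters are admissible. The next proof is a form of the projection technique of \cite{Le,Ko}.

\begin{lemma}\label{lem:simple}
A reduced quotient has no proper nonzero costable ideal. There is at most one reduced quotient of $(\bT,\delta_\va)$.
\end{lemma}

\begin{proof}
Let $I\neq0$ be a costable ideal of a reduced quotient $\mathbf A$. Since $\U$ is pointed, $I$ contains $y\ne0$ with $\delta_\va(y)=y\otimes K_\lambda$. Then $\lambda\in\Lambda^\theta$. Multiplying by $K_{-\lambda}$, we may assume $\delta_\va(y)=y\otimes1$.

Filter $\mathbf A$ by the number of letters $b_i$. The algebra $\U_\bu\U^0$ has a character $\chi$ with $\chi(E_j)=\chi(F_j)=0$ and $\chi(K_\lambda)=2^{(\lambda,\mu)}$. It agrees with the counit $\epsilon$ on $\bH$. Extend it to an even linear form on $\U$. Then $(1\otimes\chi)\delta_\va$ acts on $\mathbf A_{\le n}/\mathbf A_{\le n-1}$ by $2^{-n}$. It fixes $y$, so $y$ is the image of some $h\in\bH$. Applying the map $\mathbf A\otimes\bH\to\mathbf A$, $a\otimes x\mapsto aS(x)$, to $\delta_\va(y)=y\otimes1$ gives $y=\epsilon(h)$. Hence $I=\mathbf A$.

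If $\mathbf A$ and $\mathbf A'$ are reduced, so is the image of $\bT$ in $\mathbf A\times\mathbf A'$. By the first part, it maps isomorphically to both.
\end{proof}

The following is the super version of \cite[Lemma 2.5.1]{Wa}.

\begin{proposition}\label{prop:par}
Up to a rescaling $E_i\mapsto s_iE_i$, $F_i\mapsto s_i^{-1}F_i$ of $\U$, any two iquantum supergroups with the same diagram and admissible parameters are isomorphic as comodule algebras.
\end{proposition}

\begin{proof}
A rescaling which is trivial on $\I_\bu$ multiplies $\va_i$ by $s_is_{\tau i}$. A character $z$ of $\Lambda^\theta$ which is trivial on $Q_\bu$ gives an automorphism $K_\lambda\mapsto z(\lambda)K_\lambda$ of $\bT$. By \eqref{eq:cop}, it carries $\delta_\va$ to $\delta_{\va'}$, where $\va_i'=z(\alpha_{\tau i}-\alpha_i)\va_i$. These two operations act transitively on $(\C^\times)^{\I_\circ}$, and they preserve reduced quotients. Now apply Lemma~\ref{lem:simple}.
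\end{proof}

\section{Twists from differential equations}\label{sec:twists}
In this section, we construct twists which remove the KZ associator and its cyclotomic analogue.

\subsection{Connection matrices}
Let $A$ and $D$ be operators on a finite-dimensional vector space $X$, with $D$ diagonalizable. Let $\bar A$ be the component of $A$ commuting with $D$. Assume that $D$, $A$ and $\bar A$ have rational eigenvalues, and consider
\begin{equation}\label{eq:ode}
Y'(z)=\Big(\ii D+\frac{\hbar A}{z}\Big)Y(z).
\end{equation}
The next lemma is standard (cf.\ \cite{BJL}). We include the proof because $D$ has repeated eigenvalues and $\hbar$ varies.

\begin{lemma}\label{lem:canon}
Let $\hbar\notin\Q^\times$. There are unique solutions $Y_0=H_0z^{\hbar A}$ and $Y_\infty=H_\infty e^{\ii zD}z^{\hbar\bar A}$ such that $H_0$ is entire with $H_0(0)=1$, and $H_\infty$ has an asymptotic expansion $1+\sum_{n\geq1}h_nz^{-n}$ in each sector $|\arg z|\le\pi-\ve$. The matrix $J(A,D)=Y_0^{-1}Y_\infty$ is holomorphic in $\hbar$ outside a closed discrete subset of $\C$ contained in $\Q^\times$. Moreover
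\begin{equation}\label{eq:stokes}
J(A,-D)^{-1}\,q^{A}\,J(A,D)=q^{\bar A}\,S(A,D),
\end{equation}
where $S(A,D)-1$ strictly raises the eigenvalues of $D$.
\end{lemma}

\begin{proof}
The Frobenius method gives $Y_0$, because $n-\hbar\ad A$ is invertible for $n\ge1$. At infinity the recursion is $-nh_n=\ii[D,h_{n+1}]+\hbar(Ah_n-h_n\bar A)$ with $h_0=1$. It has a unique solution, because $n+\hbar\ad\bar A$ is invertible for $n\geq 1$.

Put $M=e^{\ii zD}z^{\hbar\bar A}$. The gauge transformation $H^{(N)}=\sum_{n\le N}h_nz^{-n}$ changes the coefficient of \eqref{eq:ode} into $M'M^{-1}+\rho$, with $\rho=O(z^{-N-1})$. So $H^{(N)}GM$ is a solution if
\[
G(z)=1-\int_z^{z+\infty}M(z)M(w)^{-1}\rho(w)G(w)M(w)M(z)^{-1}\,dw .
\]
On the horizontal ray of integration, $e^{\ii(z-w)D}$ is bounded and $|w|\ge c(|z|+|w-z|)$. For large $N$ the equation is therefore a contraction on a distant translate of the sector, locally uniformly in $\hbar$. Its solution is $1+O(z^{-N})$. Since $M^{\pm1}$ grow polynomially on the real axis, the resulting $Y_\infty$ is unique and independent of $N$.

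Let $Y^-(z)$ be the solution at infinity for $(A,-D)$, evaluated at $e^{-\pi\ii}z$ and multiplied on the right by $q^{\bar A}$. It solves \eqref{eq:ode}, and has the same expansion as $Y_\infty$ for $0<\arg z<2\pi$. Also $Y^-=Y_0\,q^{-A}J(A,-D)q^{\bar A}$. Writing $Y_\infty=Y^-S$ gives \eqref{eq:stokes}. On the positive imaginary axis, $M(S-1)M^{-1}$ decays faster than any power of $z$. This forces $S-1$ to raise the eigenvalues of $D$.
\end{proof}

Adding to $A$ or to $D$ an operator which commutes with both does not change $J$. The following lemma is what allows us to handle non-semisimple modules.

\begin{lemma}\label{lem:RH}
Let $\hbar\notin\Q$. If a subspace $X'\subset X$ is stable under $D$, $\bar A$ and $S_\pm=S(A,\pm D)$, then it is stable under $A$.
\end{lemma}

\begin{proof}
Let $\omega\in\bigwedge^rX$ span the top exterior power of $X'$. We let $D,A,\bar A$ act on $\bigwedge^rX$ as derivations, and invertible matrices act multiplicatively. Then $D\omega=d\omega$ and $\bar A\omega=a\omega$ with $a\in\Q$. Also $S_\pm\omega=\omega$, since $S_\pm$ are unipotent.

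By \eqref{eq:stokes}, $J^{-1}q^{2A}J=q^{\bar A}S_-q^{\bar A}S_+$ for $J=J(A,D)$. Hence $q^{2A}J\omega=q^{2a}J\omega$. The eigenvalues of $A$ are rational and $\hbar$ is not, so $AJ\omega=aJ\omega$. It follows that
\[
y(z)=e^{-\ii dz}z^{-\hbar a}\,Y_\infty(z)\omega=e^{-\ii dz}H_0(z)J\omega
\]
is entire. Since $Y_\infty\omega=Y^-\omega$, it tends to $\omega$ in every direction. By Liouville's theorem, $y=\omega$. Substituting in \eqref{eq:ode} gives $A\omega=a\omega$, so $AX'\subset X'$.
\end{proof}

Let $P(x',x)$ be the parallel transport of $\hbar\,e^{-\ii xD}Ae^{\ii xD}\,dx/x$ along the positive real axis. For small $\hbar$, Lemma~\ref{lem:canon} gives
\begin{equation}\label{eq:limit}
P(x',x)=(1+O(1/x'))\,x'^{\,\hbar\bar A}\,J(A,D)^{-1}\,x^{-\hbar A}\,(1+O(x))\qquad(x\to0,\ x'\to\infty).
\end{equation}
So $J^{-1}=\lim_{x\to0}x^{\hbar\bar A}P(1/x,x)x^{\hbar A}$, uniformly for small $\hbar$. Expand $P$ in iterated integrals. The $n$th Taylor coefficient of $J^{-1}$ is then a limit of combinations of products of $n$ homogeneous components of $A$, with coefficients depending only on their degrees.

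Suppose $A$ comes from a tensor product of enveloping algebras. These products span a finite-dimensional subspace of it, which acts faithfully on some finite-dimensional module. So $J$ and $S$ are the images of power series with coefficients in that algebra, independent of the module and equal to $1$ modulo $\hbar$. We denote these series by the same letters.

\subsection{A two-variable identity}
For operators $a,b,c$, put $\Psi(a,b,c)=G_1^{-1}G_0$, where $G_0\sim t^{\hbar a}$ at $0$ and $G_1\sim(1-t)^{\hbar b}$ at $1$ solve
\[
G'=\hbar\Big(\frac at+\frac b{t-1}+\frac c{t+1}\Big)G\qquad(0<t<1).
\]
If $a$ and $b$ have rational eigenvalues, $\Psi$ depends on $\hbar$ as in Lemma~\ref{lem:canon}.

\begin{proposition}\label{prop:hex}
Let $D_1,D_2$ be commuting diagonalizable operators with rational eigenvalues. Let $a_1,\dots,a_4$ be operators which commute with their sum $Z$, and suppose
\[
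[D_2,a_1]=[D_1+D_2,a_2]=[D_1,a_3]=[D_1-D_2,a_4]=0 .
\]
Let a bar denote the component commuting with $D_1$ and $D_2$. Then, for small $\hbar$,
\[
\Psi(a_1,a_2,a_4)\,J(Z-a_1,D_2)\,J(a_1,D_1)=J(Z-a_2,D_1+D_2)\,J(a_2,D_2)\,\Psi(\bar a_1,\bar a_2,\bar a_4).
\]
\end{proposition}

\begin{proof}
For small $\hbar$, all terms are defined with no condition on the eigenvalues of the $a_k$. On the region $0<x_1<x_2$, put $(\ell_1,\dots,\ell_4)=(x_1,\,x_2-x_1,\,x_2,\,x_1+x_2)$ and $D(x)=x_1D_1+x_2D_2$. By hypothesis, $a_k$ commutes with $Z$ and with $D(\xi)$ for $\xi\in\ker\ell_k$. So the form $\ii\,dD+\hbar\sum a_k\,d\log\ell_k$ is flat. For such $\xi\neq0$, the component of $Z-a_k$ commuting with $D(\xi)$ is $\bar Z-\bar a_k$. Hence
\begin{equation}\label{eq:comm}
[a_k,\bar Z-\bar a_k]=0,\qquad[\bar a_k,\bar Z]=0 .
\end{equation}
After the gauge transformation $e^{-\ii D(x)}$, the form becomes $\hbar\sum a_k(\ell_k)\,d\log\ell_k$. Here $a_k(\ell)$ is a trigonometric polynomial with value $a_k$ at $0$ and mean $\bar a_k$. Let $P$ denote its parallel transport.

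We use the following estimate. Suppose $\int\|M_1\|$ and $\int\|M_2\|$ are at most $L$ on an interval $[t_0,t_1]$, and all partial integrals of $M_1-M_2$ have norm at most $\eta$. Then the transports $P_1,P_2$ differ by at most $\eta(1+2L)e^{2L}$. To see this, integrate by parts in $P_1-P_2=\int P_2(t_1,t)(M_1-M_2)(t)P_1(t,t_0)\,dt$.

In the coordinates $(\ell_1,\ell_2)$, take $p_1=(\ve^2,\ve)$, $p_2=(\ve^2,\ve^{-2})$, $p_3=(\ve^{-1},\ve^{-2})$. Let $p_k'$ be $p_k$ with its coordinates exchanged. On each side of the hexagon $p_1p_2p_3p_3'p_2'p_1'$ we simplify the form as follows.
\begin{itemize}
\item On $p_1p_2$ we set $\ell_1=0$, and on $p_1'p_2'$ we set $\ell_2=0$.
\item On $p_2p_3$ and $p_2'p_3'$ we drop the terms with $k=3,4$.
\item On $p_1p_1'$ we replace $a_k(\ell_k)$ by $a_k$.
\item On $p_3p_3'$ we replace $a_k(\ell_k)$ by $\bar a_k$.
\end{itemize}
In the first three cases, the norm of the difference has integral $O(\ve)$. In the last case each $\ell_k$ is monotone and at least $\ve^{-1}$, so the partial integrals are $O(\ve)$ by oscillation. On every side $L=O(|\hbar|\log\ve^{-1})$.

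Write $\approx$ for equality up to $O(\ve^{1-C|\hbar|})$, for some constant $C$. By \eqref{eq:limit},
\begin{align*}
P(p_2,p_1)&\approx\ve^{-2\hbar(\bar Z-\bar a_1)}J(Z-a_1,D_2)^{-1}\ve^{-\hbar(Z-a_1)},&
P(p_3,p_2)&\approx\ve^{-\hbar\bar a_1}J(a_1,D_1)^{-1}\ve^{-2\hbar a_1}.
\end{align*}
Write the claimed identity as $\Psi J_L=J_R\bar\Psi$. Using \eqref{eq:comm} and the hypotheses to move the middle powers of $\ve$ outwards, we obtain the first formula below. The second is obtained in the same way. The last two follow from the definition of $\Psi$, with $t=\ell_1/\ell_3$.
\begin{align*}
P(p_3,p_1)&\approx\ve^{\hbar\bar a_1}\ve^{-2\hbar\bar Z}J_L^{-1}\ve^{-\hbar Z}\ve^{-\hbar a_1},&
P(p'_3,p'_1)&\approx\ve^{\hbar\bar a_2}\ve^{-2\hbar\bar Z}J_R^{-1}\ve^{-\hbar Z}\ve^{-\hbar a_2},\\
P(p_1',p_1)&\approx\ve^{\hbar a_2}\,\Psi\,\ve^{-\hbar a_1},&
P(p_3',p_3)&\approx\ve^{\hbar\bar a_2}\,\bar\Psi\,\ve^{-\hbar\bar a_1}.
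\end{align*}
Flatness gives $P(p_3',p_3)P(p_3,p_1)=P(p_3',p_1')P(p_1',p_1)$. Since $Z$ commutes with $\Psi$ and $\bar Z$ with $\bar\Psi$, we get $\bar\Psi J_L^{-1}\approx J_R^{-1}\Psi$. Now let $\ve\to0$.
\end{proof}

\subsection{The twists}
Let $\Delta_0$ be the coproduct of $U(\g)$. For a nondegenerate subspace $\mathfrak s\subset\g$, let $\Omega^{\mathfrak s}$ be its Casimir tensor and $C^{\mathfrak s}\in U(\g)$ the corresponding product. Put $\Omega=\Omega^\g$, $\Omega^\theta=\Omega^\fk-\Omega^\fp$, $C^\theta=C^\fk-C^\fp$, and
\[
A=2\Omega^\fk+\tfrac12\,1\otimes C^\theta=\Delta_0(C^\fk)-C^\fk\otimes1-\tfrac12\,1\otimes C^\g\ \in U(\fk)\otimes U(\g).
\]
Since $\theta$ negates degrees, the component of $A$ commuting with $1\otimes\mu$ is $\bar A=2\Omega^\fm+\frac12\,1\otimes c$, where $c=C^\fm-C^\fa$. We number tensor factors $0,1,2$. The KZ and cyclotomic KZ associators are
\[
\Phi=\Psi(\Omega_{01},\Omega_{12},0),\qquad \Psi^\imath=\Psi(A_{01},\Omega_{12},\Omega^\theta_{12}).
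\]
Below, $\mu$ and $\nu$ act in the second factor. Put $g=2^{\hbar c/2}$, which is central in $U(\fl)\hh$, and
\[
J^\fl=J(\Omega^\fl,\nu)=J(\Omega^\fm,\nu),\qquad \bJ=J(\Omega,\mu)\,J^\fl,\qquad \bJ^\imath=J(A,\mu)\,(1\otimes g)\,J^\fl .
\]
We write $\bJ_{01,2}=(\Delta_0\otimes1)\bJ$, and similarly for other subscripts.

\begin{proposition}\label{prop:twist}
We have
\begin{equation}\label{eq:twist}
\Phi\,\bJ_{01,2}\,\bJ_{0,1}=\bJ_{0,12}\,\bJ_{1,2},\qquad \Psi^\imath\,\bJ^\imath_{01,2}\,\bJ^\imath_{0,1}=\bJ^\imath_{0,12}\,\bJ_{1,2}.
\end{equation}
\end{proposition}

\begin{proof}
Apply Proposition~\ref{prop:hex} to $(\Omega_{01},\Omega_{12},\Omega_{02},0)$, with $D_k$ equal to $\mu$ in factor $k$. It shows that $J(\Omega,\mu)$ twists $\Phi$ into the associator $\Phi^\fl$ of $\fl$, which is also that of $\fm$. In the same way, $J^\fl$ twists $\Phi^\fl$ into the associator of $\h$, which is $1$. As $J(\Omega,\mu)$ commutes with $\Delta_0(\fl)$, the first identity follows.

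Next take $(A_{01},\Omega_{12},A_{02},\Omega^\theta_{12})$. Their sum is $Z=C^\fk_{012}-C_0^\fk-\frac12(C^\g_1+C^\g_2)$, which commutes with each of them. Also $Z-A_{01}=A_{01,2}$ and $Z-\Omega_{12}=A_{0,12}$. So $J(A,\mu)$ and $J(\Omega,\mu)$ twist $\Psi^\imath$ into
\[
\bar\Psi=\Psi\big(2\Omega^\fm_{01}+\tfrac12c_1,\ \Omega^\fm_{12}+\Omega^\fa_{12},\ \Omega^\fm_{12}-\Omega^\fa_{12}\big).
\]
The equation defining $\bar\Psi$ has the solutions $t^{\hbar c_1/2}\big(\frac{1-t}{1+t}\big)^{\hbar\Omega^\fa_{12}}G(t^2)$, where $G$ solves the KZ equation of $\fm$. Comparing normalizations at $t=1$ gives
\[
\bar\Psi=2^{\hbar(\Omega^\fm_{12}-\Omega_{12}^\fa)}\,\Phi^\fl=g_{12}\,g_1^{-1}g_2^{-1}\,\Phi^\fl .
\]
Hence $(1\otimes g)J^\fl$ and $J^\fl$ twist $\bar\Psi$ into $1$. As $J(A,\mu)$ commutes with $\Delta_0(\fm)$, the second identity follows.
\end{proof}

We have $J(\Omega,-\mu)=J(\Omega,\mu)_{21}$, and similarly for $J^\fl$. Also $J(A,-\mu)=(1\otimes\theta)J(A,\mu)$. So \eqref{eq:stokes} gives
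\begin{align}
R&:=\bJ_{21}^{-1}\,q^\Omega\,\bJ=q^{\Omega^\h}\,S(\Omega^\fl,\nu)\cdot(J^\fl)^{-1}S(\Omega,\mu)J^\fl,\label{eq:R}\\
\cK&:=(1\otimes\theta)(\bJ^\imath)^{-1}\,q^A\,\bJ^\imath=(J^\fl)^{-1}(1\otimes g)^{-1}\,q^{\bar A}S(A,\mu)\,(1\otimes g)J^\fl.\label{eq:K}
\end{align}
Thus $\cK$ has nonnegative degree in the second factor. Its degree zero part is $\cK_0=(J^\fl)^{-1}q^{\bar A}J^\fl$.

For $b\in U(\fk)\hh$, put $\delta(b)=(\bJ^\imath)^{-1}\Delta_0(b)\bJ^\imath$. Since $A$ commutes with $\Delta_0(\fk)$,
\begin{equation}\label{eq:Kint}
\cK\,\delta(b)=(1\otimes\theta)(\delta(b))\,\cK .
\end{equation}

\section{The isomorphism theorem}\label{sec:formal}
In this section, $\hbar$ is formal. We identify the twisted structures with $\U_\hbar$ and $\Ui_\hbar$.

\subsection{The quantum supergroup}
Drinfeld \cite{Dr} showed that $(U(\g)\hh,\Delta_0,\Phi,q^\Omega)$ is quasitriangular, and the proof applies to superalgebras \cite{Ge}. By \eqref{eq:twist}, the coproduct $\Delta=\bJ^{-1}\Delta_0\bJ$ is coassociative and has the $R$-matrix \eqref{eq:R}. The elements of $\h$ remain primitive.

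\begin{proposition}\label{prop:DJ}
There is an isomorphism of quasitriangular Hopf superalgebras $\U_\hbar\cong(U(\g)\hh,\Delta,R)$ which is the identity on $\h$ and modulo $\hbar$. It sends $E_j,F_j$ into $U(\fm)\hh$ for $j\in\I_\bu$.
\end{proposition}

\begin{proof}
Write $R=q^{\Omega^\h}\Theta$ and $\Theta=\sum\Theta_\beta$, where $\Theta_\beta$ has weight $(-\beta,\beta)$. By \eqref{eq:R}, $\Theta_0=1$. For $\beta\neq0$, the term $\Theta_\beta$ is divisible by $\hbar$, and it vanishes unless $((\beta,\mu),(\beta,\nu))$ is lexicographically positive. Quasitriangularity gives
\begin{equation}\label{eq:qt}
\begin{aligned}
(\Delta\otimes1)\Theta_\beta&=\textstyle\sum_{\beta'+\beta''=\beta}(\Theta_{\beta'})_{02}\,(1\otimes K_{\beta'}^{-1}\otimes1)\,(\Theta_{\beta''})_{12},\\
(1\otimes\Delta)\Theta_\beta&=\textstyle\sum_{\beta'+\beta''=\beta}(\Theta_{\beta'})_{02}\,(1\otimes K_{\beta'}\otimes1)\,(\Theta_{\beta''})_{01}.
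\end{aligned}
\end{equation}
We use repeatedly that the lowest $\hbar$-coefficient of a skew-primitive element is primitive, and so lies in $\g$.

Suppose $\Theta_\beta\ne0$ for some $\beta\notin Q^+$, and choose such a term of least $\hbar$-order. In \eqref{eq:qt}, the terms with $\beta',\beta''\ne0$ have higher order. So the lowest coefficient of $\Theta_\beta$ is primitive in the first factor, and $\beta$ is a root. A lexicographically positive root lies in $Q^+$, which is a contradiction.

It follows that $\Theta_{\alpha_i}$ is skew-primitive in both factors. The elements $x$ of weight $\alpha_i$ with $\Delta x=x\otimes1+K_i\otimes x$ form a saturated $\C\hh$-module of rank at most one. Since $R_{21}R\equiv1+2\pi\ii\hbar\Omega$ modulo $\hbar^2$, the term $\Theta_{\alpha_i}$ has order exactly one. Hence
\begin{equation}\label{eq:EF}
\Theta_{\alpha_i}=(q-q^{-1})\,F_i\otimes E_i,
\end{equation}
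where $E_i,F_i$ have the required coproducts and $E_i\equiv e_i$. For black $i$ they lie in $U(\fm)\hh$, by \eqref{eq:R}. The relation $R\Delta(E_i)=\Delta^{\rm op}(E_i)R$ reads
\begin{equation}\label{eq:Rint}
\Theta\,(E_i\otimes1+K_i\otimes E_i)=(E_i\otimes1+K_i^{-1}\otimes E_i)\,\Theta .
\end{equation}
Its component of weight $\alpha_j$ in the second factor is the relation for $[E_i,F_j]$. In particular $F_i\equiv f_i$.

Suppose some element of the radical has nonzero image $x$, and take it of least height. Then $x$ is skew-primitive and commutes with all $F_j$. Its lowest coefficient is a positive root vector commuting with all $f_j$, which is impossible. The same argument applies to the $F_i$. We obtain a homomorphism $\U_\hbar\to U(\g)\hh$, which is an isomorphism by (Q1).

The element in (Q2) also satisfies \eqref{eq:qt} and \eqref{eq:Rint}. If it differed from $\Theta$, the difference in least height would be skew-primitive in the first factor and commute with all $E_i\otimes1$. This is again impossible.
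\end{proof}

\subsection{The iquantum supergroup}
From now on we identify $\U_\hbar$ with $U(\g)\hh$. Put
\[
u=(\epsilon\otimes1)\bJ^\imath=J(\tfrac12C^\theta,\mu)\,g,\qquad k=(\epsilon\otimes1)\cK,\qquad \cB=u^{-1}U(\fk)\hh\,u .
\]
Apply $\epsilon$ to factor $0$ in \eqref{eq:twist}. This gives $\Psi'\,\bJ^\imath(u\otimes1)=\Delta_0(u)\bJ$, where $\Psi'$ commutes with $\Delta_0(\fk)$. Therefore
\begin{equation}\label{eq:coideal}
\Delta(u^{-1}bu)=(u^{-1}\otimes1)\,\delta(b)\,(u\otimes1)\qquad(b\in U(\fk)\hh).
\end{equation}
So $\cB$ is a right coideal subalgebra. The element $u$ commutes with $\fm$ and has class zero. Hence $\cB$ contains $U(\fm)\hh$ and is graded by class. Finally, $k=\theta(u)^{-1}q^{C^\theta/2}u$, so
\begin{equation}\label{eq:k}
kxk^{-1}=\theta(x)\qquad(x\in\cB).
\end{equation}
By \eqref{eq:K}, $k^{\pm1}$ have no components of negative degree.

\begin{theorem}\label{thm:formal}
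For $i\in\I_\circ$ there is a unique $\va_i\in\C\hh$ with $B_i=F_i+\va_iX_iK_i^{-1}\in\cB$. We have $B_i\equiv f_i+\theta(f_i)$ modulo $\hbar$. For these parameters,
\[
u\,\Ui_\hbar\,u^{-1}=U(\fk)\hh ,
\]
and the coaction of $\U_\hbar$ on $\Ui_\hbar$ corresponds to $\delta$.
\end{theorem}

\begin{proof}
We construct $\va_i$ order by order. Choose its constant term so that $B_i\equiv f_i+\theta(f_i)$. Suppose that $B_i=y+\hbar^nx$ with $y\in\cB$ and $n\ge1$. We may take $x$ and $y$ of class $-\alpha_i$. Let $x_0\in U(\g)$ be the constant term of $x$.

By \eqref{eq:cop}, $\Delta B_i-B_i\otimes K_i^{-1}$ lies in $\cB\,\hat\otimes\,\U_\hbar$. The same holds for $y$. This submodule is saturated, so it contains $\Delta x-x\otimes K_i^{-1}$. Hence
\[
\Delta_0(x_0)-x_0\otimes1\in U(\fk)\otimes U(\g).
\]
Identify the coalgebras $U(\g)$ and $S(\g)$ by symmetrization. Then all first derivatives of $x_0$ lie in $S(\fk)$. So its derivatives in the $\fp$-variables are constants, and $x_0\in U(\fk)+\fp$. Changing $y$, we may assume $x_0\in\fp$.

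By \eqref{eq:k},
\[
kB_ik^{-1}-\theta(B_i)\equiv2\hbar^nx_0\pmod{\hbar^{n+1}}.
\]
Both $B_i$ and $\theta(B_i)$ have components of degrees $\pm1$ only. So the left side has no component of degree below $-1$. As $\theta(x_0)=-x_0$, all degrees of $x_0$ lie in $[-1,1]$. By \eqref{eq:class}, $x_0$ is a multiple of $f_i-\theta(f_i)$, and hence a multiple of $\theta(f_i)$ modulo $\fk$. Changing $\va_i$ by a multiple of $\hbar^n$, we get $B_i\in\cB+\hbar^{n+1}\U_\hbar$. In the limit $B_i\in\cB$. Uniqueness holds because $\cB$ is saturated and $\theta(f_i)\notin\fk$.

Thus $\Ui_\hbar\subset\cB$. For equality it suffices to show that $\fm$ and the $f_i+\theta(f_i)$ generate $\fk$. For every homogeneous $z\in\g$ of negative degree, the subalgebra they generate contains $z$ plus terms of higher degree. An element of $\fk$ with no component of negative degree lies in $\fm$. So this subalgebra is $\fk$. The last assertion is \eqref{eq:coideal}.
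\end{proof}

We call these parameters, and those obtained from them by rescaling $\U_\hbar$, \emph{standard}. For even black nodes we can determine them. In that case $-w_\bu\theta$ permutes the simple roots and extends $\tau$ to a diagram automorphism. The elements $X_i=T_{w_\bu}(E_{\tau i})$ satisfy $\tau(X_i)=X_{\tau i}$.

\begin{proposition}\label{prop:balanced}
If $\I_\bu$ is even, then $\va_{\tau i}=\pm\va_i$. Hence the constant terms $\va_i(0)$ are standard parameters.
\end{proposition}

\begin{proof}
Take $\nu$ in the span of the black roots. Lift $-w_\bu\theta$ to an isometric automorphism $\sigma$ of $\g$ permuting the $e_i$ and the $f_i$. It fixes $\mu$ and $\nu$. The involution $\sigma\theta\sigma^{-1}$ agrees with $\theta$ on $\fl$. So it equals $\theta t$, where $t$ is the automorphism given by a character of $Q/Q_\bu$. From $(\theta t)^2=1$ we get $t(\alpha_i)=t(\alpha_{\tau i})$. Conjugation by another such character $s$ divides $t(\alpha_i)$ by $s(\alpha_i)s(\alpha_{\tau i})$. So we can modify $\sigma$ to commute with $\theta$.

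Now $\sigma$ fixes $\bJ$ and $u$. It is therefore a Hopf automorphism of $\U_\hbar$ preserving $\cB$. By the proof of Proposition~\ref{prop:DJ}, $\sigma(E_i)=s(\alpha_i)E_{\tau i}$ and $\sigma(F_i)=s(\alpha_i)^{-1}F_{\tau i}$ for some character $s\colon Q\to\C\hh^\times$. Applying $\sigma$ to $B_i$ and using uniqueness gives $\va_{\tau i}=s(\alpha_i-\theta\alpha_i)\va_i$. By \eqref{eq:tau}, the factor is the same for $i$ and $\tau i$, so its square is $1$. A rescaling multiplies both $\va_i$ and $\va_{\tau i}$ by $s_is_{\tau i}$, and so can make them constant.
\end{proof}

\subsection{The isomorphism problem}
A \emph{twist equivalence} of pairs is an algebra isomorphism $\U_\hbar\to\U'_\hbar$ which matches the iquantum supergroups, and which matches the coproducts and $R$-matrices after twisting by a $2$-cocycle equal to $1$ modulo $\hbar$.

\begin{corollary}\label{cor:iso}
Take two involutions in Satake form, with standard parameters. The iquantum supergroups are isomorphic as $\C\hh$-algebras if and only if $U(\fk)\cong U(\fk')$. The pairs are twist equivalent if and only if $(\g,\fk)$ and $(\g',\fk')$ are isometrically isomorphic.
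\end{corollary}

\begin{proof}
The first statement follows from Theorem~\ref{thm:formal} and reduction modulo $\hbar$. A twist equivalence reduces to an isomorphism of Hopf superalgebras, and hence to an isomorphism $(\g,\fk)\to(\g',\fk')$. It preserves $\Omega$, since $R_{21}R\equiv1+2\pi\ii\hbar\Omega$.

Conversely, identify the two classical pairs. Conjugation by $u$ turns $(\U_\hbar,\Ui_\hbar)$ into $(U(\g)\hh,U(\fk)\hh)$, with coproduct and $R$-matrix given by the twist $\tilde\bJ=\Delta_0(u)\bJ(u\otimes u)^{-1}$. The other diagram gives the same pair of algebras, with a twist $\tilde\bJ'$. Both twists satisfy the first identity in \eqref{eq:twist} for the same $\Phi$. So $\tilde\bJ^{-1}\tilde\bJ'$ is the required cocycle.
\end{proof}

\begin{example}
Every Satake diagram of $(\gl(m|2n),\osp(m|2n))$ gives the algebra $U(\osp(m|2n))\hh$. Over $\C\hh$, all these deformations from \cite{SW} are therefore isomorphic to each other, and to the Drinfeld--Jimbo deformation.

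In type sAIII, $\theta$ is conjugation by a matrix which exchanges $r$ pairs of basis vectors. If $p$ of these pairs are odd, then $\fk=\gl(r-p|p)\oplus\gl(m-r+p|n-p)$. The number $p$ is the invariant which classifies the groupoid orbits in \cite{SZ}.
\end{example}

\section{Module categories for numerical $q$}\label{sec:num}
In this section, we fix $\hbar_0\in\C\setminus\Q$, and $\U$ is the quantum supergroup at $\hbar_0$. We specialize the formal generators, and then use Lemma~\ref{lem:RH} to show that no new submodules appear.

\subsection{Specialization}
Choose a simple arc from $0$ to $\hbar_0$ whose interior avoids $\mathbb R$. Let $\cR$ be the ring of germs of meromorphic functions along this arc which are regular at both ends. It is a principal ideal domain. It embeds in $\C\hh$ and has an evaluation map at $\hbar_0$. For $r\in\Q^\times$, the element $q^r-q^{-r}$ is $\hbar$ times a unit.

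We call a formal series \emph{analytic} on a module if its matrix entries lie in $\cR$. Identities between analytic elements can be evaluated at $\hbar_0$. Apply Lemma~\ref{lem:canon} on weight spaces, or on the whole module. It shows that $\bJ^{\pm1}$ and $R$ are analytic on $\cO\times\cO$, and their analogues for $\fl$ on $\cO(\fl)\times\cO(\fl)$. Likewise $(\bJ^\imath)^{\pm1}$ and $\cK$ are analytic on $\cM\times\cC$.

By \eqref{eq:EF}, the product of a matrix entry of $E_i$ with one of $F_i$ lies in $\cR$. Here we take entries on all modules in $\cO$, or in $\cO(\fl)$ if $i$ is black. So the entries of $E_i$ span a cyclic $\cR$-module. Its generator is a unit of $\C\hh$, since $E_i\equiv e_i$. After rescaling, both $E_i$ and $F_i$ are analytic. By (Q1), their values at $\hbar_0$ make each $W\in\cO$ a $\U$-module $\sF(W)$.

\begin{proposition}\label{prop:g}
\begin{enumerate}
\item For $W\in\cO(\fl)$, a weight-graded subspace stable under $\U_\bu$ is an $\fl$-submodule.
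\item For $W\in\cO$, the modules $W$ and $\sF(W)$ have the same submodules.
\item No nonzero element of $\U^+$ acts by zero on all of $\sF(\cC)$.
\item $(\sF,\bJ)$ is a braided tensor equivalence from $(\cC,\Phi,q^\Omega)$ to the finite-dimensional weight $\U$-modules with weights in $\h_\Q$.
\end{enumerate}
\end{proposition}

\begin{proof}
Let $W_1\in\cC$ be faithful, and let $W'\subset W$ be a subspace as in (1). By (Q2) and \eqref{eq:R}, we have $S(\Omega^\fl,\nu)=\sum_{\beta\in Q_\bu}\Theta_\beta$. This operator and its flip $S(\Omega^\fl,-\nu)$ preserve $W'\otimes W_1$. By Lemma~\ref{lem:RH} on each weight space, so does $\Omega^\fl$. This proves (1).

Let $W'$ be a $\U$-submodule. It is weight-graded since $\hbar_0\notin\Q$, so it is $\fl$-stable by (1). By \eqref{eq:R}, $S(\Omega,\pm\mu)$ preserve $W'\otimes W_1$. By Lemma~\ref{lem:RH}, $W'$ is $\g$-stable. The converse holds because $E_i,F_i\in U(\g)\hh$. This proves (2).

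Let $x\in\U^+$ be nonzero and homogeneous of height $n$. By nondegeneracy of the pairing, the $n$-fold coproduct of $x$ has a nonzero component with a simple root in each factor. Each $E_i$ is nonzero on $\sF(W_1)$, by the relation for $[E_i,F_i]$. So $x$ is nonzero on $\sF(W_1)^{\otimes n}$, which proves (3).

By \eqref{eq:twist} and \eqref{eq:R}, $\sF$ is a braided tensor functor. Applying (2) to graphs of maps shows that it is full. By (2) and (Q1), it sends the Verma module $M(\lambda)$ to the quantum Verma module.

Let $N$ be a finite-dimensional weight $\U$-module. Over $\U^0\U^+$, it is a quotient of a finite sum of shifted copies of $\U^+/\U^+_{>n}$, where $n$ bounds the height. By (3), each such copy is a subquotient of a finite sum of modules $\C_\lambda\otimes\sF(W)$ with $W\in\cC$. Induction to $\U$ is exact. So $N$ is a subquotient of a finite sum of modules $\sF(M(\lambda)\otimes W)$. By (2), $N$ lies in the image of $\sF$.
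\end{proof}

\subsection{The action of the iquantum supergroup}
The iterated adjoint actions of weight $-\theta\alpha_i$ span a free $\cR$-module of rank one. We take $X_i$ to be a generator. It is then analytic, and nonzero at $0$ and at $\hbar_0$. Let $\va_i$ and $B_i$ be as in Theorem~\ref{thm:formal}, and put $b_i=uB_iu^{-1}\in U(\fk)\hh$. By \eqref{eq:coideal} and \eqref{eq:cop},
\begin{equation}\label{eq:deltab}
\delta(b_i)=b_i\otimes K_i^{-1}+Z_i,\qquad \delta=\Delta\ \text{ on }U(\fm)\hh .
\end{equation}

\begin{lemma}\label{lem:test}
Let $\lambda\in\Lambda\setminus\Lambda^\theta$. There are $W\in\cC$ and a nonzero even vector $w\in W$, of weight $\eta\in\fa$ with $(\lambda,\eta)\ne0$, such that $\cK_0$ acts on $V\otimes w$ by $q^{-(\eta,\eta)/2}$ for every $V\in\cM$.
\end{lemma}

\begin{proof}
Take $W=\Hom(W_1,W_1^\theta)$ with $W_1$ faithful. The identity map is $\fk$-invariant, so its $\fa$-weight components are $\fm$-invariant. Their weights are $-2$ times the $\fa$-weights of $W_1$, and these span $\fa$. Choose a component $w$ with $(\lambda,\eta)\neq0$. On $V\otimes w$ we have $J^\fl=1$ and $\bar A=-(\eta,\eta)/2$.
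\end{proof}

\begin{lemma}\label{lem:an}
We have $\va_i\in\cR^\times$, and $b_i$ is analytic on $\cM$.
\end{lemma}

\begin{proof}
The degree $-1$ part of $kB_i=\theta(B_i)k$ is $q^{c/2}F_i=\va_i\,\theta(X_iK_i^{-1})\,q^{c/2}$. Both $F_i$ and $\theta(X_i)$ are analytic on $\cC$. Each is nonzero at $\hbar_0$ on some module, by Proposition~\ref{prop:g}(3) and its proof. So $\va_i^{\pm1}$ are meromorphic and regular at $\hbar_0$. They are also power series, so $\va_i\in\cR^\times$.

It follows that $Z_i$ and $(1\otimes\theta)Z_i$ are analytic on $\cM\times\cC$. Put $b=b_i$ in \eqref{eq:Kint}, and take the part of degree zero in the second factor. This shows that
\[
\cK_0(b_i\otimes K_i^{-1})-(b_i\otimes\theta(K_i^{-1}))\cK_0
\]
is analytic. Apply it to $V\otimes w$, where $w$ is given by Lemma~\ref{lem:test} for $\lambda=\alpha_i$. We find that $(q^{(\alpha_i,\eta)}-q^{-(\alpha_i,\eta)})\,b_i$ is analytic on $V$. So $\hbar b_i$ is analytic. Since $b_i$ is a power series, it is analytic too.
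\end{proof}

The \emph{standard parameters} at $\hbar_0$ are $\va_i(\hbar_0)$ and $\kappa=0$, up to rescaling. For even $\I_\bu$, they are the constants of Proposition~\ref{prop:balanced}.

\begin{theorem}\label{thm:num}
The standard parameters are admissible. For any admissible parameters, each $V\in\cM$ carries a natural $\Ui$-module structure $\sF^\imath(V)$ with the following properties.
\begin{enumerate}
\item The maps $\bJ^\imath\colon\sF^\imath(V)\otimes\sF(W)\to\sF^\imath(V\otimes W)$ make $\sF^\imath$ a module functor from $(\cM,\Psi^\imath)$, after a rescaling of $\U$.
\item The algebras $\Ui$ and $U(\fk)$ have the same image in $\End(V)$. Hence $\sF^\imath$ is fully faithful and preserves submodule lattices.
\item For standard parameters, $\sF^\imath(\C)$ is the trivial module and $\sF^\imath(W|_\fk)\cong\sF(W)|_{\Ui}$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Proposition~\ref{prop:par}, it suffices to treat the standard parameters.

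\emph{The action.} Evaluation at $\hbar_0$ gives an action $\rho_V$ of $\bT$ on each $V\in\cM$. By \eqref{eq:deltab}, $\bJ^\imath$ intertwines the action on $V\otimes\sF(W)$ defined by $\delta_\va$ with $\rho_{V\otimes W}$. Let $\mathbf A$ be the image of $\bT$ in $\prod_V(\End(V)\otimes\U)$ under the maps $(\rho_V\otimes1)\delta_\va$. It is a quotient comodule algebra of $\bT$, and it acts on each $V$.

We claim that $\mathbf A$ is reduced. Suppose $\delta_\va(y)=y\otimes K_\lambda$ with $\lambda\notin\Lambda^\theta$. By \eqref{eq:Kint},
\[
\cK_0\,(\rho_V(y)\otimes K_\lambda)=(\rho_V(y)\otimes K_{\theta\lambda})\,\cK_0 .
\]
Lemma~\ref{lem:test} gives $(q^{(\lambda,\eta)}-q^{-(\lambda,\eta)})\rho_V(y)=0$. So $\rho_V(y)=0$ for all $V$, and $y=0$.

On $V=\C$, the algebra $\bH$ acts by the counit and each $b_i$ by zero. So the corresponding factor maps $\mathbf A$ onto $\Ui$. By Lemma~\ref{lem:simple}, this map is an isomorphism. Hence the parameters are admissible and $\Ui$ acts on $V$. Parts (1) and (3) now follow from \eqref{eq:twist}.

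\emph{Submodules.} The image of $\Ui$ in $\End(V)$ lies in that of $U(\fk)$, because this holds for all Taylor coefficients of the generators. Conversely, let $V'\subset V$ be a $\Ui$-submodule. We show that it is $\fk$-stable. By Proposition~\ref{prop:g}(1), it is $\fm$-stable.

Let $W\in\cC$ be simple, with highest weight vector $w_+$. Then $\sF(W)=\U^-w_+$, by Proposition~\ref{prop:g}(2). Put $B_j=F_j$ for black $j$. For any $i\in\I$ and any weight vector $w$, the vector $\Delta(B_i)(v\otimes w)$ equals $\pm v\otimes F_iw$ plus terms whose second factor has height at least that of $w$. By induction on the height, $V'\otimes w_+$ generates the $\Ui$-module $V'\otimes\sF(W)$.

By \eqref{eq:Kint}, the map $\cK\colon V\otimes\sF(W)\to V\otimes\sF(W^\theta)$ is $\Ui$-linear. On $V'\otimes w_+$ it agrees with $\cK_0$, because $w_+$ has maximal degree. The operator $\cK_0$ preserves $V'\otimes W$, since $V'$ is $\fm$-stable. Therefore $\cK$ preserves $V'\otimes W$.

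By \eqref{eq:K}, so does $S(A,\mu)$. The same argument for $W^\theta$ treats $S(A,-\mu)$. By Lemma~\ref{lem:RH}, $A$ preserves $V'\otimes W$, and hence so does $\Omega^\fk$. The simple modules in $\cC$ are jointly faithful, so $V'$ is $\fk$-stable.

Finally, let $\mathcal E\subset\End(V)$ be the image of $U(\fk)$. Under left multiplication it is an object of $\cM$. The image of $\Ui$ is a $\Ui$-submodule of $\mathcal E$ containing $1$, so it equals $\mathcal E$. This proves (2).
\end{proof}

\subsection{Consequences}
Call a $\Ui$-module \emph{rational} if it is a subquotient of the restriction of a finite-dimensional $\U$-module with rational weights. Define rational $\fk$-modules in the same way, using $\cC$.

\begin{corollary}
Take standard parameters.
\begin{enumerate}
\item The module category of rational $\Ui$-modules is equivalent to that of rational $\fk$-modules with associator $\Psi^\imath$. In particular, it is the same for all Satake diagrams of $\theta$.
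\item For $W,W'\in\cC$ we have $\Hom_{\Ui}(\sF(W),\sF(W'))\cong\Hom_\fk(W,W')$, compatibly with composition. Thus branching multiplicities, spherical modules, and the centralizer algebras $\End_{\Ui}(\sF(W)^{\otimes d})$ are the classical ones.
\item The center of $\Ui_\hbar$ is isomorphic to $Z(U(\fk))\hh$.
\end{enumerate}
\end{corollary}

\begin{proof}
Parts (1) and (2) follow from Theorem~\ref{thm:num} and Proposition~\ref{prop:g}(4). Part (3) follows from Theorem~\ref{thm:formal}.
\end{proof}

\begin{remark}[Automorphisms of order four]\label{rem:four}
Theorem~\ref{A} does not extend to all diagrams of \cite{SW}. Take $\g=\osp(1|2)$ with its node white and $(\alpha,\alpha)=1$. Then $\Ui_\hbar$ is generated by the odd element $B=F+\va EK^{-1}$. On the three-dimensional module,
\[
Bv_+=v_0,\qquad Bv_0=v_-+\va v_+,\qquad Bv_-=-\va q\,v_0 .
\]
So $B^2v_0=\va(1-q)v_0$, and $B$ is not nilpotent, although its classical limit $b$ is. An isomorphism as in Theorem~\ref{A} would send $B$ to a series of odd polynomials in $b$. Since finite-dimensional $\osp(1|2)$-modules have no nontrivial deformations, $B$ would then be nilpotent on this module.
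\end{remark}

\begin{thebibliography}{DNTY2}
\bibitem[AMS]{AMS} D.~Algethami, A.~Mudrov, V.~Stukopin, \emph{Quantum super-spherical pairs}, arXiv:2407.19477.
\bibitem[BJL]{BJL} W.~Balser, W.~Jurkat, D.~Lutz, \emph{Birkhoff invariants and Stokes' multipliers for meromorphic linear differential equations}, J. Math. Anal. Appl. 71 (1979).
\bibitem[DNTY1]{DNTY1} K.~De Commer, S.~Neshveyev, L.~Tuset, M.~Yamashita, \emph{Ribbon braided module categories, quantum symmetric pairs and Knizhnik--Zamolodchikov equations}, Comm. Math. Phys. 367 (2019); arXiv:1712.08047.
\bibitem[DNTY2]{DNTY2} K.~De Commer, S.~Neshveyev, L.~Tuset, M.~Yamashita, \emph{Comparison of quantizations of symmetric spaces: cyclotomic Knizhnik--Zamolodchikov equations and Letzter--Kolb coideals}, Forum Math. Pi 11 (2023); arXiv:2009.06018.
\bibitem[Dr]{Dr} V.~Drinfeld, \emph{Quasi-Hopf algebras}, Leningrad Math. J. 1 (1990).
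\bibitem[En]{En} B.~Enriquez, \emph{Quasi-reflection algebras and cyclotomic associators}, Selecta Math. 13 (2007).
\bibitem[Ge]{Ge} N.~Geer, \emph{Etingof--Kazhdan quantization of Lie superbialgebras}, Adv. Math. 207 (2006).
\bibitem[He]{He} I.~Heckenberger, \emph{The Weyl groupoid of a Nichols algebra of diagonal type}, Invent. Math. 164 (2006).
\bibitem[HY]{HY} I.~Heckenberger, H.~Yamane, \emph{Drinfel'd doubles and Shapovalov determinants}, Rev. Un. Mat. Argentina 51 (2010).
\bibitem[KL]{KL} D.~Kazhdan, G.~Lusztig, \emph{Tensor structures arising from affine Lie algebras I--IV}, J. Amer. Math. Soc. 6 (1993) and 7 (1994).
\bibitem[Ko]{Ko} S.~Kolb, \emph{Quantum symmetric Kac--Moody pairs}, Adv. Math. 267 (2014).
\bibitem[KY]{KY} S.~Kolb, M.~Yakimov, \emph{Symmetric pairs for Nichols algebras of diagonal type via star products}, Adv. Math. 365 (2020).
\bibitem[Le]{Le} G.~Letzter, \emph{Coideal subalgebras and quantum symmetric pairs}, in New directions in Hopf algebras, MSRI Publ. 43 (2002).
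\bibitem[LWX]{LWX} Q.~Li, Z.~Wang, X.~Xu, \emph{Stokes phenomenon and quantum supergroup $U_q(\gl(m|n))$}, arXiv:2606.00993.
\bibitem[Ra]{Ra} D.~Radford, \emph{The structure of Hopf algebras with a projection}, J. Algebra 92 (1985).
\bibitem[Sh]{Sh} Y.~Shen, \emph{Quantum supersymmetric pairs and $\imath$Schur duality of type AIII}, J. Algebra (2025).
\bibitem[SW]{SW} Y.~Shen, W.~Wang, \emph{Quantum supersymmetric pairs of basic types}, arXiv:2408.02874.
\bibitem[SZ]{SZ} Y.~Shen, W.~Zhang, \emph{Relative braid group symmetries on quantum supersymmetric pairs of type sAIII}, arXiv:2605.01696.
\bibitem[TL]{TL} V.~Toledano Laredo, \emph{Quasi-Coxeter quasitriangular quasibialgebras and the Casimir connection}, arXiv:1601.04076.
\bibitem[TLX]{TLX} V.~Toledano Laredo, X.~Xu, \emph{Stokes phenomena, Poisson--Lie groups and quantum groups}, arXiv:2202.10298.
\bibitem[Wa]{Wa} H.~Watanabe, \emph{Classical weight modules over $\imath$quantum groups}, J. Algebra 578 (2021).
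\bibitem[Xu]{Xu} X.~Xu, \emph{Stokes phenomenon and reflection equations}, arXiv:2006.03393.
\bibitem[Ya]{Ya} H.~Yamane, \emph{Quantized enveloping algebras associated with simple Lie superalgebras and their universal $R$-matrices}, Publ. Res. Inst. Math. Sci. 30 (1994).
\end{thebibliography}

\end{document}
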